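# Resonances destroy the classical limit of the scattering cross section

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a smooth, compactly supported, non-trapping potential satisfying mild nondegeneracy conditions, the differential cross section tends in the semiclassical limit to the classical one plus a forward peak of equal mass. We show that this law is false for a Baire-generic medium with stable trapping, in every dimension $n\ge2$. Along suitable frequencies, the flux that crosses the trapped region can be redistributed among directions in any prescribed way. For generic media in certain open sets, the total cross section oscillates between almost zero and almost four times the classical value. We also show that the geometric cross section gives no upper bound on its high-frequency limit points. In the other direction, the law holds without a non-trapping assumption once a set of frequencies of finite measure is removed.

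## 1. Introduction

Let $n\ge2$. Write $B_R$ for the open ball of radius $R$ about the origin, $B=B_1$, and $\mathbb S$ for the unit sphere. Let $\mathcal Q$ be the Fréchet space of real smooth functions supported in $\overline B$. For $q\in\mathcal Q$ put
$$N=1+q,\qquad L=\Delta+k^2N,$$
and let $\mathcal Q_+=\{q:N>0\}$. With $h=1/k$, the equation $Lu=0$ is the Schrödinger equation with potential $-q$ at energy 1.

Fix $\theta\in\mathbb S$ and put $D=B\cap\theta^\perp$. The scattering amplitude $f$ is defined by
$$L\Psi=0,\qquad \Psi(r\omega)=e^{ikr\theta\cdot\omega}+r^{\frac{1-n}2}e^{ikr}\big(f(\omega,k)+o(1)\big).$$
The differential and total cross sections are $\mu_k=|f|^2d\omega$ and $\sigma(k)=\mu_k(\mathbb S)$. Convergence of measures always means weak convergence.

*Rays* are the Hamiltonian trajectories in $\Sigma=\{|\xi|^2=N(x)\}$, and $\pi(x,\xi)=x$. A ray that follows the line $y+\mathbb R\omega$, $y\perp\omega$, in the far past has *initial direction* $\omega$ and *label* $y$. Final directions and their labels are defined in the same way. *Incident* rays are those with initial direction $\theta$. If the incident ray with label $y$ escapes, $J(y)$ denotes its final direction.

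Let $\mathcal I$ be the projection of $\operatorname{supp}q$ to $\theta^\perp$, and $\sigma_{cl}=|\mathcal I|$. Call $q$ *regular* if, for almost every $y\in\mathcal I$, the incident ray escapes and $J(y)\ne\theta$. The expected law for regular $q$ is
$$\mu_k\to J_*(1_{\mathcal I}\,dy)+\sigma_{cl}\,\delta_\theta,\qquad\text{and hence}\qquad\sigma(k)\to2\sigma_{cl}.\tag{1}$$

### Known results

- **No trapping.** Vainberg [V] and Robert–Tamura [RT1, RT2] obtained the asymptotics of $f$ and $\sigma$. Lakshtanov [L] derived (1) under non-trapping and nondegeneracy assumptions.
- **Averaging in energy.** See Enss–Simon [ES], Yajima [Yj] and Yafaev [Yf]. Lafontaine–Spence–Wunsch [LSW] proved polynomial resolvent bounds for most frequencies.
- **Trapping at fixed energy.** Michel [M] and Alexandrova [A] extended the asymptotics of $f$, assuming a resonance-free strip of polynomial width. Barrier tops are treated in [ABR], and Breit–Wigner formulas are proved in [GMR].
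- **Geometric bounds.** For obstacles, Lakshtanov–Vainberg [LV] proved that $\limsup\sigma$ is at most four times the geometric cross section. With trapping they proved this only after averaging in $k$. The factor four is attained by a classically invisible, hence non-regular, body [LSV].

The general results all exclude very narrow resonances or average them out. To my knowledge, it was not known whether (1) can fail for a regular smooth medium.

### New results

For $q\in\mathcal Q_+$ we parametrize rays by the Hamiltonian $p=|\xi|^2/N-1$, so they are geodesics of $N\,dx^2$. A *Diophantine torus* is a smooth invariant Lagrangian torus $\Lambda\subset\Sigma$ with angle coordinates $\vartheta$ in which $H_p=\varpi\cdot\partial_\vartheta$, where $|\varpi\cdot j|\ge c|j|^{-C}$ for $j\in\mathbb Z^n\setminus0$.

For a nonempty open set $\Omega$, consider the media $q\in\mathcal Q_+$ for which some compact set $\mathcal T\subset\Sigma$ of positive Liouville measure is a union of Diophantine tori with $\pi(\Lambda)\supset\Omega$. Let $\mathcal K(\Omega)$ be the interior of this set of media, and $\mathcal K=\bigcup_\Omega\mathcal K(\Omega)$. This is the stable trapping provided by the KAM theorem.

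Let $Y_-\subset D$ be the set of labels of incident rays that meet $\Omega$. Let $Y_+\subset D$ be the corresponding set for rays with final direction $\theta$. Both sets are open. They are nonempty for every direction, because each point of $\Omega$ is joined to the planes $x\cdot\theta=\pm1$ by minimizing geodesics.

**Theorem 1.** *For a residual set of $q\in\mathcal K(\Omega)$, the medium is regular, $\sigma_{cl}=|D|$, and the following holds. Let $\alpha:D\to[0,1]$ be measurable and vanish off $Y_-$. Let $\beta\in L^2(D)$ vanish off $Y_+$. Let $\nu\ge0$ be any measure on $\mathbb S$ such that*
$$\int\alpha=\|\beta\|^2+\nu(\mathbb S).$$
*Then, along some sequence $k\to\infty$,*
$$\mu_k\to\mu^q_{\alpha,\beta,\nu}:=J_*\big((1-\alpha)1_D\,dy\big)+\nu+\|1-\beta\|^2_{L^2(D)}\,\delta_\theta .$$

Thus any part $\alpha$ of the flux through $\Omega$ can be removed and sent anywhere else.

**Corollary.**

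1. *For generic $q\in\mathcal K$, the limit points of $\sigma(k)$ contain an interval about $2\sigma_{cl}$. The transport cross section $\int(1-\omega\cdot\theta)\,d\mu_k$ also has no limit.*
2. *The open set $\mathcal K$ contains media with arbitrarily small $\sup|q|$. For $n\ge3$ it contains an open set of media in which every incident ray escapes.*
3. *For each $\eta>0$ there is a nonempty open subset of $\mathcal Q_+$ on which, generically, every number in $[\eta,4-\eta]$ is a limit point of $\sigma(k)/\sigma_{cl}$.*

The next result shows that, for potentials, neither the factor four nor any other factor survives without averaging.

**Theorem 2.** *For every $A\ge1$ there is $q\in\mathcal Q_+$ with $\limsup_{k\to\infty}\sigma(k)\ge A^{n-1}|D|$.*

These failures are confined to very few frequencies.

**Theorem 3.** *Let $q\in\mathcal Q$ be regular and $m>0$. There is a set $\mathcal E$, with $|\mathcal E\cap[K,\infty)|=O(K^{-m})$, such that (1) holds as $k\to\infty$ outside $\mathcal E$. If the cutoff resolvent is polynomially bounded, one can take $\mathcal E=\emptyset$.*

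Theorems 1 and 2 are the main results. They also show that the classical microlocal description of the scattering matrix, sometimes quoted without a resolvent hypothesis (as in [I, §3.3]), needs one. Theorem 3 is close in spirit to [Yj, LV, LSW], and shows that the exceptional frequencies are the only obstruction. We make no claim about obstacles.

**Method.** We write an extremely weak hologram into the region occupied by a trapped wave. It couples that wave to prescribed incoming and outgoing beams, and at resonance the transfer is complete. This is the mechanism of Fano resonances, used for waveguides at bounded frequency in [CN]. The difficulty here is that an unknown number of other resonances may lie arbitrarily close. Lemma 2 avoids any need to locate them.

Replacing the plane wave by a finite beam and using unitarity follows [LV]. The quasimode in Lemma 4 is classical [CdV]. We use standard scattering theory, the non-trapping resolvent estimate and propagation of semiclassical wavefront sets [DZ], and the calculus of Lagrangian states [Du].

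## 2. Scattering data and the choice of frequency

Unmarked norms are $L^2$ norms. Put $\varsigma=e^{i\pi(n-1)/4}$, $R_0^\pm=(-\Delta-k^2\mp i0)^{-1}$, and
$$\mathcal Ha(x)=\Big(\frac k{2\pi}\Big)^{\frac{n-1}2}\int_{\mathbb S}e^{ikx\cdot\omega}a(\omega)\,d\omega .$$
We say that $u\in H^2_{loc}$ has *data* $(a,b)$ if, outside a compact set, $u-\mathcal Ha$ is an outgoing free wave with far field $\bar\varsigma(b-a)$. Thus
$$u(r\omega)\sim r^{\frac{1-n}2}\big(\varsigma e^{-ikr}a(-\omega)+\bar\varsigma e^{ikr}b(\omega)\big).$$
For two such functions, Green's formula gives
$$\langle Lu,u'\rangle-\langle u,Lu'\rangle=2ik\big(\langle b,b'\rangle-\langle a,a'\rangle\big).\tag{2}$$

For each $a\in L^2(\mathbb S)$ there is a unique solution $U_a$ of $LU_a=0$ with first datum $a$. Its second datum is $Sa$, where $S=S(k)$ is the unitary scattering matrix. Fix $R\ge2$ and set
$$M(k)=\sup_{\|a\|=1}\|U_a\|_{L^2(B_R)}.$$
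Suppose that $k\geq1$, that $u$ has data $(a,b)$, and that $Lu$ is supported in $B_R$. Taking $u'=U_{a'}$ in (2) gives
$$\|Sa-b\|\le M(k)\|Lu\|.\tag{3}$$
Applied to $u=\mathcal Ha+\Psi-e^{ik\theta\cdot x}$, this yields
$$\|\varsigma f-(S-1)a\|\le k^2M(k)\,\|q(\mathcal Ha-e^{ik\theta\cdot x})\|.\tag{4}$$

**Lemma 1.** *With $C_0=n^2+n+2$, we have $\int_K^{K+1}M(k)^2dk\le CK^{C_0}$ for large $K$, locally uniformly in $q$ for the supremum norm.*

*Proof.* For $\operatorname{Im}z>0$ the operator $-\Delta-zN:H^2\to L^2$ is Fredholm of index zero. If $(-\Delta-zN)u=g$, then
$$\operatorname{Im}\big(z\langle u,g\rangle\big)=\operatorname{Im}z\,\|\nabla u\|^2 .$$
So the operator is invertible, and $F(z)=z\langle u,g\rangle$ is holomorphic with $\operatorname{Im}F\ge0$.

Let $g\in L^2(B_R)$ have norm one. By limiting absorption, $F$ extends continuously to $z>0$. The Poisson representation gives
$$\int_0^\infty\frac{\operatorname{Im}F(t)}{1+t^2}\,dt\le\pi\operatorname{Im}F(i)\le C.$$
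At $z=k^2$ the function $u$ has data $(0,b)$. By (2), $\operatorname{Im}F(k^2)=k^3\|b\|^2$ and $|\langle g,U_a\rangle|\le2k\|b\|\|a\|$. Hence
$$\int_K^{K+1}\sup_{\|a\|=1}|\langle g,U_a\rangle|^2dk\le CK^2.\tag{5}$$

For $\|a\|=1$, the identity $U_a=\mathcal Ha+k^2R_0^+(qU_a)$ gives $\|U_a\|_{H^1(B_R)}\le Ck^n(1+M)$. Let $\Pi$ project onto the Neumann eigenfunctions of $B_R$ with eigenvalue at most $K^{2n+2}$. There are $O(K^{n^2+n})$ of them, and $\|(1-\Pi)U_a\|\le CK^{-1}(1+M)$. Thus $M\le1+2\sup_a\|\Pi U_a\|$ for large $K$. Sum (5) over these eigenfunctions. ∎

**Lemma 2.** *Let $u$ have data $(a,b)$ at frequency $k$, with $Lu$ supported in $B_R$. Let $0<\delta\le1$. If $k$ is large, there is $k'\in[k,k+\delta]$ such that $M(k')\le k^{C_0}\delta^{-1/2}$ and*
$$\|S(k')a-b\|\le k^{C_0+2}\,\delta^{-1/2}\big(\|Lu\|+\delta\|u\|_{L^2(B_R)}\big).$$
*The threshold for $k$ is locally uniform in $q$ for the $C^1$ norm.*

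*Proof.* Choose $k'$ by Lemma 1 and put $t=k'/k$. The function $u'(x)=t^{(n-1)/2}u(tx)$ has data $(a,b)$ at frequency $k'$, and
$$(\Delta+k'^2N)u'=t^{\frac{n+3}2}(Lu)(tx)+k'^2\big(q(x)-q(tx)\big)u'.$$
The coefficient of $u'$ on the right is $O(k\delta)$. Apply (3) at frequency $k'$. ∎

## 3. Beams, and the proof of Theorem 3

A family is *negligible* if it is $O(h^\infty)$ in $C^\infty$ on compact sets. An *amplitude* is a family that is bounded in $C^\infty$ after multiplication by a fixed power of $h$.

For $\chi\in C_c^\infty(\omega^\perp)$ define $a_{\omega,\chi}$, supported in the hemisphere about $\omega$, by
$$a_{\omega,\chi}\big(\eta+\sqrt{1-|\eta|^2}\,\omega\big)=\Big(\frac k{2\pi}\Big)^{\frac{n-1}2}\sqrt{1-|\eta|^2}\;\zeta_0(\eta)\,\hat\chi(k\eta),\qquad\eta\perp\omega .$$
Here $\zeta_0$ is a real radial cutoff, equal to 1 near 0 and supported in $|\eta|<1$. By Plancherel's theorem, $|a_{\omega,\chi}|^2\to\|\chi\|^2\delta_\omega$. By Fourier inversion,
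$$\mathcal Ha_{\omega,\chi}(y+s\omega)\sim e^{iks}\big(\chi(y)+O(h)\big),$$
where all later terms of the expansion involve derivatives of $\chi$. Therefore, if $\chi=1$ near $\mathcal I$ and $M(k)$ is polynomially bounded, (4) gives
$$\varsigma f=(S-1)a_{\theta,\chi}+o(1)\quad\text{in }L^2(\mathbb S).\tag{6}$$

**Lemma 3.** *Let $\chi\in C_c^\infty(B\cap\omega^\perp)$. Suppose that the rays $\gamma_y$ with initial direction $\omega$ and $y\in\operatorname{supp}\chi$ escape, with final directions $J_\omega(y)$.*

*(a) There is a function $w$ with data $(a_{\omega,\chi},b_\chi)$ such that $Lw$ is negligible, and $|b_\chi|^2\to(J_\omega)_*(|\chi|^2dy)$.*

*(b) Suppose that $(y,t)\mapsto\pi\gamma_y(t)$ embeds a neighbourhood of $\operatorname{supp}\chi\times[t_1,t_2]$ in $B$, and that these ray segments lie on the graph of $d\psi$. Then there is $w$ with data $(a_{\omega,\chi},O(h^\infty))$ such that $Lw=ge^{i\psi/h}$ modulo negligible terms. The amplitude $g$ is supported in the image of $\operatorname{supp}\chi\times[t_1,t_2]$.*

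*In both cases $Lw$ is supported in $\overline B$, and on $B_3$ the function $w$ is a Lagrangian state carried by these rays.*

*Proof.* Put $a=a_{\omega,\chi}$. The WKB–Maslov construction gives a Lagrangian state $v$ on $B_4$, carried by the rays, with $Lv$ negligible. It agrees microlocally with $\mathcal Ha$ on the initial parts of the rays. In case (b), multiply its amplitude by a function of $t$ that passes from 1 to 0 within $(t_1,t_2)$, and discard the later part. Then $Lv=G$ modulo negligible terms, where $G=0$ or $G=ge^{i\psi/h}$. Set
$$w=\mathcal Ha+R_0^+(k^2qv-G).$$
The difference $w-v$ solves the free equation modulo negligible terms. It has no wavefront set at incoming points outside $\overline B$. By propagation it is negligible, and $Lw=G+k^2q(w-v)$.

If $b$ is the second datum of $w$, then also $w=\mathcal Hb+R_0^-(k^2qv-G)$. The last term has no outgoing wavefront set outside $\overline B$. The operator $\mathcal H$ is an elliptic Fourier integral operator that relates points of $T^*\mathbb S$ to oriented lines. So $b$ is negligible in case (b). In case (a), $\mathrm{WF}_h(b)$ lies in the set of final lines of the rays.

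In case (a), (2) gives $\|b_\chi\|\to\|\chi\|$, and $b_\chi$ is linear in $\chi$ modulo negligible terms. Approximate $\chi$ in $L^2$ by $\sum\chi_i$, where the $\chi_i$ have small disjoint supports. The $b_{\chi_i}$ have disjoint wavefront sets, so their cross terms against a smooth test function tend to zero. Each $|b_{\chi_i}|^2$ has limiting mass $\|\chi_i\|^2$, concentrated on $J_\omega(\operatorname{supp}\chi_i)$. Refining the approximation proves the limit. ∎

We call the function in (b) an *absorbed beam*. The complex conjugate of the absorbed beam for $(-\omega,\bar\chi)$ is an *emitted beam*. It has data $(O(h^\infty),a_{\omega,\chi})$ and is carried by rays with final direction $\omega$.

We shall use one elementary fact. If $|F_k|^2$ and $|G_k|^2$ converge to mutually singular measures, then $|F_k+G_k|^2$ converges to their sum.

**Proof of Theorem 3.** Let $\mathcal E=\{k:M(k)^2>k^{C_0+m+1}\}$. Lemma 1 gives the bound on its measure. A polynomial resolvent bound makes $M$ polynomially bounded for all large $k$, and then no set need be removed.

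Choose $\chi$ equal to 1 near $\mathcal I$. Choose $\chi'$ compactly supported in the open set where the ray escapes and $J\ne\theta$. By regularity, both can be taken within $\eta$ of $1_{\mathcal I}$ in $L^2$. By (6), unitarity, (3) and Lemma 3(a),
$$\|\varsigma f-(b_{\chi'}-a_{\theta,\chi'})\|\le4\eta+o(1),\qquad k\notin\mathcal E.$$
Moreover $|b_{\chi'}-a_{\theta,\chi'}|^2\to J_*(|\chi'|^2dy)+\|\chi'\|^2\delta_\theta$. Let $\eta\to0$. ∎

## 4. Waves on a Diophantine torus

In Sections 4–7 we take $q\in\mathcal Q_+$ and put $P=-h^2N^{-1}L$. This operator is symmetric in $L^2(N\,dx)$ and has principal symbol $p$.

Let $\Lambda$ be a Diophantine torus. Its rays are bounded, so $\pi(\Lambda)\subset B$. Write $-\Lambda$ for its image under $\iota(x,\xi)=(x,-\xi)$. Then
$$\Lambda\cap-\Lambda=\emptyset.\tag{7}$$
Otherwise these two minimal invariant sets would coincide. Since $\iota$ reverses the flow, $\iota(\vartheta)+\vartheta$ would be invariant, hence constant. Then $\iota$ would have a fixed point, which is impossible because $\xi\neq0$ on $\Sigma$.

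Let $I$ be the space of Lagrangian states on $\Lambda$ that are supported in $B$, with the $L^2$ normalization and with amplitudes bounded in $C^\infty$. No expansion in powers of $h$ is required.

**Lemma 4.** *Along a sequence $h\to0$ there is $\Phi\in I$, with principal symbol bounded away from zero, such that $P\Phi$ is negligible. For each $G\in I$ there are $v\in h^{-1}I$ and bounded $\lambda\in\mathbb C$ such that $Pv-G-\lambda\Phi$ is negligible.*

*Proof.* Principal symbols are half-densities with values in a flat Hermitian line bundle. This bundle depends on $h$ and records the actions and Maslov indices. The operator $h^{-1}P$ preserves $I$ and acts on symbols as $-i$ times the Lie derivative along $H_p$.

The bundle has a unit section $s$ with $\nabla s=i(\kappa\cdot d\vartheta)s$, where $\kappa=\kappa(h)\in[0,1)^n$. In the frame $s|d\vartheta|^{1/2}$, the operator $T=h^{-1}P-\varpi\cdot\kappa$ acts on symbols as $-i\varpi\cdot\partial_\vartheta$. Let $\Phi_0$ have symbol 1, so that $T\Phi_0\in hI$. By Fourier series and the Diophantine condition, for each $G\in I$ there are $v\in I$ and bounded $c$ with
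$$Tv=G-c\Phi_0\pmod{hI}.\tag{8}$$

Start with $\Phi=\Phi_0$ and $E=0$. If $(T-E)\Phi=h^jG$ with $j\ge1$, replace $(\Phi,E)$ by $(\Phi-h^jv,\,E+h^jc)$. The new error lies in $h^{j+1}I$. Borel summation gives $\Phi\in\Phi_0+hI$ and $E=O(h)$ with $(T-E)\Phi$ negligible. By symmetry we may take $E$ real. Iterating (8) likewise solves $(T-E)v=G-c\Phi$ modulo negligible terms.

Finally put $E'=E+\varpi\cdot\kappa$ and $\tilde h=h(1+hE')^{-1/2}$. The operator $P$ with parameter $\tilde h$ equals $h(1+hE')^{-1}(T-E)$. Since $\tilde h^{-1}-h^{-1}=O(1)$, passing to $\tilde h$ preserves $I$ and the lower bound on the symbol. ∎

## 5. General position

**Lemma 5.** *For a dense set of $q\in\mathcal Q_+$, almost every ray entering $B$ from infinity escapes with a final direction different from both its initial direction and the opposite one.*

*Proof.* Let $E(q)$ be the set of exceptional pairs $(\omega,y)$ with $|y|<1$. Being non-exceptional is an open condition on $(q,\omega,y)$, so $|E(q)|$ is upper semicontinuous. By Baire's theorem it suffices to make $|E(q)|<\eta$ by a small perturbation.

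Almost every ray from infinity escapes, by preservation of Liouville measure. Choose a compact set of escaping rays that omits measure less than $\eta$.

Each such ray has finitely many self-intersections, so it traverses some arc in $B$ only once. Perturb $N$ by $sq_1$, where $q_1$ is supported near that arc and vanishes on the ray. This adds the force $\frac12\nabla^\perp(q_1/N)$ to the normal Jacobi equation, and that force can be prescribed arbitrarily. We can therefore create any normal Jacobi field after the arc. In particular we can arrange $\partial_sJ_\omega(y)\ne0$.

By compactness there is a finite family $q+\sum s_iq_i$ such that $d_sJ_\omega(y)\ne0$ for all the chosen rays and all small $s$. For each ray, the set $\{s:J_\omega(y)=\pm\omega\}$ is null. Apply Fubini's theorem. ∎

Take directions $\omega_0,\dots,\omega_d$ with $\omega_i\ne\pm\omega_j$ for $i\ne j$. Let $\mathcal Y$ be the disjoint union of $d+2$ unit discs of labels: one for rays with initial direction $\omega_0$, and one for rays with each final direction $\omega_j$, $0\le j\le d$.

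Let $\mathcal Y_0\subset\mathcal Y$ be the open set of labels whose ray escapes at its other end, with a direction outside $\{\pm\omega_0,\dots,\pm\omega_d\}$. The rays $\gamma_y$, $y\in\mathcal Y_0$, and their reversals are pairwise disjoint. Their union $\Gamma=\bigcup\gamma_y$ is therefore an injectively immersed Lagrangian manifold with
$$\Gamma\cap-\Gamma=\emptyset.\tag{9}$$

A subscript $x$ denotes the fibre over $x$. We say that $(q,\Lambda,\omega_0,\dots,\omega_d)$ is *in general position* if $\mathcal Y_0$ has full measure and the following conditions hold for almost every $x$, all $\xi,\xi'\in\Gamma_x$ and all $e,e'\in\Lambda_x$.

- **(N1)** $e'+m(\xi-e)\notin\Sigma_x$ for $m=\pm1,\pm2$, except when $m=1$ and $e'=e$.
- **(N2)** $\xi'+m(\xi-e)\notin\Sigma_x$ for $m=\pm1$, except when $m=-1$ and $\xi'=\xi$.

**Lemma 6.** *Let $q\in\mathcal K(\Omega)$ satisfy the conclusion of Lemma 5. For almost every $(\omega_0,\dots,\omega_d)$, some Diophantine torus with $\pi(\Lambda)\supset\Omega$ gives a configuration in general position.*

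*Proof.* For fixed $\omega_i$, only countably many directions can occur at the other end of a set of rays of positive measure. Together with Lemma 5 and time reversal, this shows that $\mathcal Y_0$ has full measure for almost every tuple.

For $\rho\in\mathcal T$, let $\Lambda(\rho)$ be its torus and $m_\rho$ the Haar probability measure on it. Time averaging gives $\int_{\mathcal T}m_\rho\,d\rho=1_{\mathcal T}\,d\rho$. So a Liouville-null set is $m_\rho$-null for almost every $\rho$.

First fix the tuple. By Sard's theorem, $\Gamma_x$ is countable for almost every $x$. In the non-excepted cases of (N2), the vector $\xi'+m\xi$ is nonzero by (9). Failure of (N2) then confines $e$ to a hyperplane section of the sphere $\Sigma_x$. Thus the bad points $(x,e)$ form a Liouville-null set. For almost every $\rho$ this set meets $\Lambda(\rho)$ in a null set, whose projection is null.

Now fix $\Lambda$. In the non-excepted cases of (N1), the vector $e'-me$ is nonzero, by (7) and $|e|=|e'|$. So the bad points $(x,\xi)$ form a Liouville-null set. Direction, label and time are coordinates on an open subset of $\Sigma$. Hence, for almost every tuple, the bad set meets $\Gamma$ in a null set, whose projection is null.

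Combine the two statements by Fubini's theorem in $(\rho,\omega_0,\dots,\omega_d)$. The bad sets are projections of Borel sets, so they are measurable. ∎

## 6. The hologram

**Proposition 7.** *Let $(q,\Lambda,\omega_0,\dots,\omega_d)$ be in general position, with $\omega_0=\theta$ and $\pi(\Lambda)\supset\Omega$. Let $\alpha:D\to[0,1]$ be a measurable function of the incident labels. Let $\beta_j$ be $L^2$ functions of the labels with final direction $\omega_j$. Suppose that all these functions vanish on rays missing $\Omega$, and that $\int\alpha=\sum_{j=0}^d\|\beta_j\|^2>0$.*

*Then there are $q_l\to q$ in $\mathcal Q$ and $k_l\to\infty$ such that the cross sections of $q_l$ at frequency $k_l$ converge to*
$$J_*\big((1-\alpha)1_D\,dy\big)+\sum_{j\ge1}\|\beta_j\|^2\delta_{\omega_j}+\|1-\beta_0\|^2_{L^2(D)}\,\delta_\theta .$$

*Proof.* Fix a small $\eta>0$. Let $h$ and $\Phi$ be as in Lemma 4.

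**Step 1: disjoint sites.** Choose an open set $\mathcal Y_1\Subset\mathcal Y_0$ of nearly full measure. Let $\Gamma_1$ be the union of the rays with labels in $\overline{\mathcal Y_1}$. Its part over $\overline B$ is compact.

Call a ball $U\Subset\Omega$ *good* if, over a neighbourhood of $\overline U$:

- $\Lambda$ is a finite union of disjoint graphs $d\varphi_r$;
- $\Gamma_1$ lies in a finite union of disjoint graphs $d\psi_s\subset\Gamma$;
- these covectors satisfy (N1) and (N2) at every point.

By Sard's theorem, compactness and general position, almost every point of $\Omega$ is the centre of a good ball.

Let $X\subset\mathcal Y_1$ be the set of labels whose rays meet $\Omega$. Focal points are isolated on each ray. So every $y\in X$ has a time at which the ray is in $\Omega$ and $(y,t)\mapsto\pi\gamma_y(t)$ is a local diffeomorphism. Consequently almost every such ray meets a good ball.

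By Vitali's covering theorem, finitely many disjoint closed cubes $Q_i$ nearly exhaust $X$, with intervals $T_i$ such that a neighbourhood of $Q_i\times T_i$ embeds in a good ball.

Choose $t_i\in T_i$ successively, so that for almost every $y\in Q_i$ the point $\pi\gamma_y(t_i)$ avoids the earlier hypersurfaces $\{\pi\gamma_{y'}(t_j):y'\in Q_j\}$, $j<i$. Fubini's theorem permits this, because these hypersurfaces are null sets. Pass to compact subsets of the $Q_i$, of nearly full measure, whose images are disjoint. Thickening them slightly in $y$ and $t$ gives pairwise disjoint compact *sites* $Z_i$, each inside a good ball.

We can now choose smooth functions $\chi_0,\chi_1,\tilde\beta_j$, supported in $\mathcal Y_1$ and within $\eta$ in $L^2$ of
$$\sqrt{1-\alpha},\qquad 1-\sqrt{1-\alpha},\qquad\beta_j$$
respectively. We take $\chi_1$ and the $\tilde\beta_j$ to be finite sums of pieces, with one piece supported in the labels of each site.

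**Step 2: beams.** Let $w_0$ be the beam of Lemma 3(a) for $(\theta,\chi_0)$. For each piece of $\chi_1$, let $w_i$ be the beam absorbed at its site. For each piece of $\tilde\beta_j$, let $w_i$ be $\tau$ times the beam emitted at its site, with $\tau$ real. Modulo negligible terms, $w=w_0+\sum w_i$ has data
$$a=a_{\theta,\chi_0+\chi_1},\qquad b=b_{\chi_0}+\tau\sum_ja_{\omega_j,\tilde\beta_j}.$$
For the exact data, $\|b\|^2-\|a\|^2$ is a quadratic polynomial in $\tau$. As $h\to0$ it converges to
$$\|\chi_0\|^2+\tau^2\sum\|\tilde\beta_j\|^2-\|\chi_0+\chi_1\|^2,$$
which has a simple root at $1+O(\eta)$. Choose $\tau=\tau(h)$, converging to this root, so that $\|a\|=\|b\|$ exactly.

**Step 3: first order.** In this step and the next, equalities hold modulo negligible terms. Call a term $ce^{i\varphi/h}$ *elliptic* if $c$ is an amplitude supported in a site on which $p(x,d\varphi)\ne0$. Successive division by $p(x,d\varphi)$ writes such a term as $P(c'e^{i\varphi/h})$, with $c'$ supported in the same site.

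We have $Pw_i=g_ie^{i\psi/h}$, where $g_i$ is supported in $Z_i$ and $\psi$ is one of the $\psi_s$. Near $Z_i$ we have $\Phi=\sum_rc_re^{i\varphi_r/h}$, with $|c_1|$ bounded below. Define the real function
$$V_i=2\operatorname{Re}\big(g_i\,c_1^{-1}e^{i(\psi-\varphi_1)/h}\big).$$
The product $V_i\Phi$ consists of $g_ie^{i\psi/h}$ and terms with the remaining phases $\varphi_r\pm(\psi-\varphi_1)$. By (N1) these other terms are elliptic. Their sum is therefore $Pz_i$, where $z_i$ has the same phases and is supported in $Z_i$. With $V=\sum V_i$ and $u_1=w+\sum z_i$,
$$Pu_1=V\Phi.\tag{10}$$

**Step 4: second order.** The sites are disjoint, so on $Z_i$ the function $u_1$ has only the phases $\psi_s$ and $\varphi_r\pm(\psi-\varphi_1)$. Thus $V_iu_1$ has only the phases
$$\psi_s\pm(\psi-\varphi_1),\qquad\varphi_r\pm2(\psi-\varphi_1),\qquad\varphi_r .$$
By (N1) and (N2), each term is elliptic or has one of the phases $\varphi_r$. Terms of the second kind belong to $h^{-C}I$. By Lemma 4 there are $u_2$, supported in $B$, and $\lambda\in\mathbb C$, both $O(h^{-C})$, with
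$$Pu_2=Vu_1+\lambda\Phi.\tag{11}$$

**Step 5: the perturbed medium.** Let $\varepsilon=h^m$ with $m$ large. The exponents $C$ below do not depend on $m$. Take $0\le\zeta\in C_c^\infty(B)$ equal to 1 near $\pi(\Lambda)$, and put
$$u=\varepsilon^{-1}\Phi+u_1+\varepsilon u_2 .$$
This function has the same data $(a,b)$ as $w$, and $\|u\|_{L^2(B_2)}=O(\varepsilon^{-1})$. By (10) and (11),
$$(P-\varepsilon V-\varepsilon^2\lambda\zeta)u=O_{L^2}(\varepsilon^2h^{-C}),\tag{12}$$
with an error supported in $\overline B$.

Since $\|a\|=\|b\|$, (2) gives $\operatorname{Im}\langle NPu,u\rangle=0$. Also $\varepsilon^2\int N\zeta|u|^2$ is bounded below. Pairing (12) with $Nu$ therefore gives $\operatorname{Im}\lambda=O(\varepsilon h^{-C})$. Hence (12) remains true with $\operatorname{Re}\lambda$ in place of $\lambda$. Define
$$q'=q+N\big(\varepsilon V+\varepsilon^2\zeta\operatorname{Re}\lambda\big)\in\mathcal Q .$$
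Then $\|q'-q\|_{C^s}=O(h^{m-C-s})$, and the operator $L'$ of $q'$ satisfies $\|L'u\|=O(\varepsilon^2h^{-C})$.

**Step 6: the true scattering amplitude.** Apply Lemma 2 to $q'$, with $R=2$ and $\delta=\varepsilon^3$. It gives $k'=k+o(1)$ at which $M(k')$ is polynomially bounded and
$$\|S(k')a-b\|=O(\varepsilon^{1/2}h^{-C}).$$
This tends to zero if $m$ is large.

Choose $\chi$ equal to 1 near $\overline D$ and within $\eta$ of $1_D$. At frequency $k'$ we have $\|a_{\theta,\chi}-a\|\le3\eta+o(1)$. By (6) and unitarity, the amplitude of $q'$ satisfies $\|\varsigma f-(b-a)\|\le6\eta+o(1)$. Modulo negligible terms,
$$b-a=b_{\chi_0}+\tau\sum_{j\ge1}a_{\omega_j,\tilde\beta_j}-a_{\theta,\;\chi_0+\chi_1-\tau\tilde\beta_0}.$$
These terms concentrate on disjoint sets of directions. So the limit of $|b-a|^2$ is within $O(\eta)$ of the required measure.

For given $\eta$ and $s$, take $m$ large and then $h$ small. A diagonal sequence completes the proof. ∎

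## 7. Proofs of Theorem 1 and the Corollary

**Proof of Theorem 1.** Let $\mathcal G$ be the set of $q\in\mathcal Q_+$ for which almost every incident ray with label in $D$ escapes with $J\neq\theta$. Such media are regular and have $\sigma_{cl}=|D|$.

The set $\mathcal G$ is a $G_\delta$, by the semicontinuity used in Lemma 5. It is dense, by Lemma 5 and a small rotation of the medium. By dominated convergence, $q\mapsto\mu^q_{\alpha,\beta,\nu}$ is continuous on $\mathcal G$. At fixed $k$, the cross section $\mu_k^q$ is continuous in $q$.

Fix compact sets $K_\pm\subset D$ and a triple with $\int\alpha=\|\beta\|^2+\nu(\mathbb S)>0$. Assume that $\alpha$ is supported in $K_-$, $\beta$ is supported in $K_+$, and $\nu$ has finite support. Let $\mathcal U$ be the open set of $q\in\mathcal K(\Omega)$ with $K_\pm\subset Y_\pm(q)$. Fix a metric for weak convergence. For each $j$, the set
$$\mathcal O_j=\{q\in\mathcal G\cap\mathcal U:\ \operatorname{dist}(\mu^q_k,\mu^q_{\alpha,\beta,\nu})<1/j\text{ for some }k>j\}$$
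is open in $\mathcal G\cap\mathcal U$. We show that it is dense.

Start near any point of $\mathcal U$ with a medium satisfying Lemma 5. By Lemma 6, choose a configuration in general position with $\omega_0$ close to $\theta$ and $\omega_1,\dots,\omega_d$ close to the atoms of $\nu$. Rotate the whole configuration slightly so that $\omega_0=\theta$. The resulting medium $q$ lies in $\mathcal G\cap\mathcal U$, and the rays with labels in $K_\pm$ meet the rotated $\Omega$.

Put $\beta_0=\beta$. For $i\ge1$, choose $\beta_i$ supported on rays that meet the rotated $\Omega$, with $\|\beta_i\|^2$ equal to the mass of the corresponding atom. Proposition 7 gives media arbitrarily close to $q$ whose cross section at some $k>j$ is within $1/(2j)$ of $\mu^q_{\alpha,\beta,\nu}$. Keep this $k$ fixed and perturb the medium into $\mathcal G$. By the two continuity statements, the result lies in $\mathcal O_j$.

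Thus $\mu^q_{\alpha,\beta,\nu}$ is a limit point for all $q\in\mathcal U$ outside a meagre set. Apply this to a countable family of data. Take $K_\pm$ to be finite unions of rational cubes, $\alpha$ and $\beta$ rational step functions, and $\nu$ the appropriate multiples of a countable dense set of finitely supported probability measures. For each $q$, every triple in the theorem is a limit, in $L^1\times L^2\times$ (weak topology), of such triples with $K_\pm\subset Y_\pm(q)$. The set of limit points of $\mu_k$ is closed, so the theorem follows. ∎

**Proof of the Corollary.** (1) Countably many balls $\Omega$ suffice to define $\mathcal K$. The mass of $\mu^q_{\alpha,\beta,\nu}$ is $2|D|-2\operatorname{Re}\int\beta$. Take $\alpha=1_{Y_-}$ and $\beta=t1_{Y_+}$, with $t$ real and $t^2|Y_+|\le|Y_-|$. The limit points of $\sigma$ then contain
$$\Big[\,2|D|-2\sqrt{|Y_-||Y_+|},\ \ 2|D|+2\sqrt{|Y_-||Y_+|}\,\Big].\tag{13}$$
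With $\beta=0$, placing $\nu$ at $\theta$ or at $-\theta$ gives different transport cross sections.

(2) We use the KAM theorem [P] in the following form. Suppose that an analytic integrable Hamiltonian has a nondegenerate Hessian in the actions. Then every $C^\infty$-small perturbation has a compact family of smooth Diophantine Lagrangian tori, of positive measure and $C^1$-close to unperturbed tori.

Let $\rho=(x_1^2+x_2^2)^{1/2}$ and $s=(\rho-\frac12,x_3,\dots,x_n)/w$. Put $q=\delta G(s)$, where $G\in C_c^\infty(\mathbb R^{n-1})$ equals $-\sum s_j^4$ near 0, and $\delta,w>0$ are small. This is a thin ring-shaped fibre.

Near its core the variables separate. Let $\ell$ be the angular momentum and $w\sqrt\delta\,I_j$ the transverse actions. Restrict the $I_j$ to a compact set of small positive values. As $w\to0$, the energy surface converges smoothly to
$$4\ell^2+c\,\delta\sum I_j^{4/3}=1,\qquad c>0,$$
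which has nonzero Gauss curvature. The Hamiltonian $|\xi|^2/N$ is homogeneous of degree two in the actions, so for small $w$ its Hessian is nondegenerate. Apply the KAM theorem and rescale the tori to $\Sigma$. Tori close to a given one project onto sets containing a common ball $\Omega$. Hence $q\in\mathcal K(\Omega)$.

For $n\ge3$, choose coordinates with $\theta=e_n$. The force $\partial_nq$ is $O(\delta/w)$ and acts in a slab of thickness $O(w)$. So $\xi_n^2\ge1-C\delta$ on incident rays, and all of them escape. This property is open in $q$.

(3) Shrink such a medium, with index $N_c$ and trapped region $\Omega$, into a small ball $B_\epsilon$. Choose a line parallel to $\theta$ along which a ray enters and then meets $\Omega$. Choose another along which a ray leaves after meeting $\Omega$. Let $x_-$ and $x_+$ be their intersections with the planes $x\cdot\theta=-2\epsilon$ and $x\cdot\theta=2\epsilon$. Define

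- $N=T^2N_c$ in the slab $\{|x\cdot\theta|<2\epsilon,\ |x|<\frac12\}$;
- $N=T$ in the half-balls $\{|x-x_\pm|<1-4\epsilon,\ \pm x\cdot\theta>2\epsilon\}$;
- $N=1$ elsewhere.

By Snell's law, as $T\to\infty$, every incident ray with $|y|\le1-6\epsilon$ reaches the slab within $O(T^{-1/2})$ of $x_-$. It then continues in a direction within $O(T^{-1/2})$ of $\theta$. For large $T$ it therefore meets $\Omega$. The same holds backwards for rays with final direction $\theta$.

Smooth the interfaces monotonically in thin layers. Conservation of angular momentum at the spherical faces, and of tangential momentum at the flat faces, preserves these conclusions. The tori only change scale. We obtain an open subset of $\mathcal K(\Omega)$ on which $|Y_\pm|\ge(1-6\epsilon)^{n-1}|D|$. Now use (13). ∎

## 8. Proof of Theorem 2

Here the hologram is placed in the evanescent part of a deeply trapped wave. It reflects a beam much wider than the scatterer.

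Let $T\ge\max(32,A^2)$ be large. Choose a radial $q_0$, supported in $\frac12\le r\le1$, with $1\le N_0\le T^2$ and $N_0=T^2$ on $[\frac58,\frac78]$. Let $L_0$ be its operator.

**Claim.** *If $T$ is large enough, depending only on $n$ and $A$, the following holds. Let $\frac14\le r_0<r_1<r_2<\frac12$. Let $q_1\in\mathcal Q$ be supported in $\overline B_{r_0}$, with $\|q_1\|_{C^1}<\frac14$. Then there are $W_l\to0$ in $\mathcal Q$, supported in the shell $Z=\{r_1<r<r_2\}$, and $k'_l\to\infty$, such that the media $q_0+q_1+W_l$ satisfy $\liminf\sigma(k_l')\ge A^{n-1}|D|$.*

The theorem follows by applying the claim repeatedly in shells of increasing radii. At step $j$, add a perturbation of $C^j$ norm less than $2^{-j-3}$ that gives $\sigma(k_j)>A^{n-1}|D|-1/j$ for some $k_j>j$. Make it small enough to preserve the earlier strict inequalities. The sum converges in $\mathcal Q_+$, and the inequalities hold in the limit with $\ge$.

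*Proof of the claim.* Below, $l\to\infty$. Constants $C$ in exponents depend only on $n$, while $c>0$ may depend on the radii.

**The trapped wave.** Consider the Dirichlet problem $-\Delta u=k^2N_0u$ in $B_{T/8}$, restricted to spherical harmonics of degree $l$. Let $k^2$ be its lowest eigenvalue and $F>0$ the radial factor, so that
$$F''+\frac{n-1}rF'=\Big(\frac{l(l+n-2)}{r^2}-k^2N_0\Big)F.\tag{14}$$
The Rayleigh quotient gives $l/T\le k\le2l/T$. The lower bound uses $r^2N_0\le T^2$, and the upper bound uses a test function supported in $[\frac58,\frac78]$. Normalize by $F(r_1)=1$.

On $(0,\frac12]$ and on $[1,T/8]$ we have $N_0=1$ and $kr\le l/4$. There the maximum principle allows comparison with $r^{l/2}$ and $r^{-l/2}$ respectively. It gives
$$F\le e^{-cl}\ \ (r\le r_0),\qquad F\ge1\ \text{ on }Z,\qquad F\le F(1)\,r^{-l/2}\ \ (r\ge1).$$
On $(0,\frac12]$ the function $F$ increases and $r^{-l}F$ decreases, so $0\le rF'\le lF$. With (14), this bounds each derivative of $1/F$ on $Z$ polynomially in $l$. Since $k^2N_0\le4l^2$, Gronwall's inequality gives $F+|F'|\le e^{Cl}$ on $[\frac14,1]$.

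Put $\tau=k^{-2n-4}$. Choose a real spherical harmonic $Y$ of degree $l$ with
$$\|Y\|=O(1),\qquad\int_{\mathbb S}\frac{\tau^2}{Y^2+\tau^2}=O(\tau).\tag{15}$$
A Gaussian random harmonic of pointwise variance one satisfies both bounds in expectation, so such a $Y$ exists. Each of its derivatives is polynomially bounded in $l$.

Let $\phi$ be $FY$, cut off smoothly between $r=T/32$ and $r=T/16$. Then $\|\phi\|\le e^{Cl}$, and $g_\infty=L_0\phi$ satisfies $\|g_\infty\|\le e^{Cl}T^{-l/2}$.

**The wide beam.** Let $Z_j$ be the reproducing kernel at $\theta$ for spherical harmonics of degree $j$. Put
$$a=(2\pi/k)^{\frac{n-1}2}\sum_{j\le Ak}Z_j,\qquad b(\omega)=a(-\omega).$$
Counting harmonics gives $\|a\|^2=\|b\|^2\to A^{n-1}|D|$. The sum defining $\langle a,b\rangle$ alternates, so $\langle a,b\rangle=O(1/k)$.

Separation of variables gives a real solution $w$ of $L_0w=0$ in $r>\frac14$ with data $(a,b)$. It is polynomially bounded for $r\ge2A$. Integrating the radial equations inwards, and using $T\geq A^2$, bounds $w$ and $\nabla w$ by $e^{Cl}$. Choose $\varepsilon=e^{-Cl}$ so that $\varepsilon w$ and its gradient are $O(e^{-l})$.

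**A first approximation.** The medium $1+q_1$ is non-trapping, because $2(1+q_1)+x\cdot\nabla q_1>0$. Let $v$ be the real part of the outgoing solution of
$$\big(\Delta+k^2(1+q_1)\big)v=-k^2q_1\phi .$$
The non-trapping estimate gives $\|v\|_{H^2(B)}\le e^{-cl}$.

Let $\zeta\in C_c^\infty(B_{r_2})$ be real and equal to 1 near $\overline B_{r_1}$. Put $u=\phi+\zeta v+\varepsilon(1-\zeta)w$ and $W=0$. Then
$$(L_0+k^2q_1+W)u=g_\infty+g,\tag{16}$$
where $g$ is real and supported in a fixed compact subset of $Z$. Both $\|g\|$ and $\|u-\phi\|_{L^2(Z)}$ are $O(e^{-cl})$.

**Removing the error.** Let $\varrho$ be a radial mollifier of width $k^{-2}$. By Newton's theorem, $\Delta E=\delta_0-\varrho$ has a solution supported in $|x|\le k^{-2}$, and $\|E\|_{L^1}=O(k^{-4})$. Define
$$z=E*g,\qquad W'=(\varrho*g)\,\frac{Y}{F\,(Y^2+\tau^2)} .$$
Then $W'$ is real and smooth, with $\|W'\|_{C^s}\le k^{C_s}\|g\|$. Replace $(u,W)$ by $(u-z,\,W-W')$. Equation (16) persists, with $g$ replaced by
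$$(\varrho*g)\frac{\tau^2}{Y^2+\tau^2}-(k^2+W)z-W'(u-\phi-z).$$

Suppose that $\|W\|_\infty$ and $\|u-\phi\|_{L^2(Z)}$ are exponentially small. The first term is $O(k^{-2}\|g\|)$, by (15) and $\|\varrho*g\|_\infty=O(k^n\|g\|)$. The second is also $O(k^{-2}\|g\|)$. The third is exponentially small relative to $\|g\|$. So the new error has norm at most $\|g\|/k$.

Repeat this $\lceil k\rceil$ times. The corrections decrease geometrically, so the smallness assumptions persist. The supports grow by $O(1/k)$ in total, so they stay in $Z$. At the end, $W$ is exponentially small in every $C^s$, and $\|g\|\le k^{-k}\le T^{-l/2}$. Put $W_l=k^{-2}W$.

**Conclusion.** In the medium $q_0+q_1+W_l$, the function $U=u/\varepsilon$ has data $(a,b)$ and
$$\|U\|_{L^2(B_T)}\le e^{Cl},\qquad\|LU\|\le e^{Cl}T^{-l/2}.$$
Apply Lemma 2 with $R=T$ and $\delta=T^{-l/2}$. If $T$ is large enough, it gives a frequency $k'$ with
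$$\|S(k')a-b\|\le e^{Cl}T^{-l/4}\le e^{-l},\qquad M(k')\le e^{O(k)}.$$

Let $a^\sharp=(2\pi/k')^{(n-1)/2}\sum_{j\le k^2}Z_j$, whose norm is polynomially bounded. By Taylor's formula, $\mathcal Ha^\sharp=e^{ik'\theta\cdot x}+O(e^{-k^2})$ on $B$ at frequency $k'$. So (4) gives $\varsigma f=(S-1)a^\sharp+o(1)$. By unitarity,
$$\varsigma\langle f,b\rangle=\langle a^\sharp,a\rangle-\langle a^\sharp,b\rangle+o(1)=\|a\|^2+o(1).$$
Since $\|b\|=\|a\|$, the Cauchy–Schwarz inequality gives $\sigma(k')\ge A^{n-1}|D|-o(1)$. ∎

## References

[A] I. Alexandrova, *Structure of the semi-classical amplitude for general scattering relations*, arXiv:math/0407502.

[ABR] I. Alexandrova, J.-F. Bony, T. Ramond, *Semiclassical scattering amplitude at the maximum point of the potential*, arXiv:0704.1632.

[CdV] Y. Colin de Verdière, *Quasi-modes sur les variétés riemanniennes*, Invent. Math. 43 (1977).

[CN] L. Chesnel, S. A. Nazarov, *Non reflection and perfect reflection via Fano resonance in waveguides*, arXiv:1801.08889.

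[Du] J. J. Duistermaat, *Oscillatory integrals, Lagrange immersions and unfolding of singularities*, Comm. Pure Appl. Math. 27 (1974).

[DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[ES] V. Enss, B. Simon, *Finite total cross-sections in nonrelativistic quantum mechanics*, Comm. Math. Phys. 76 (1980), 177–209.

[GMR] C. Gérard, A. Martinez, D. Robert, *Breit–Wigner formulas for the scattering phase and the total scattering cross-section in the semi-classical limit*, Comm. Math. Phys. 121 (1989), 323–336.

[I] M. Ingremeau, *Equidistribution of phase shifts in trapped scattering*, arXiv:1602.00141.

[L] E. L. Lakshtanov, *Semiclassical limit of the scattering cross section as a distribution*, arXiv:0709.2490.

[LSV] E. Lakshtanov, B. D. Sleeman, B. Vainberg, *High frequency scattering by a classically invisible body*, arXiv:1008.3469.

[LSW] D. Lafontaine, E. A. Spence, J. Wunsch, *For most frequencies, strong trapping has a weak effect in frequency-domain scattering*, arXiv:1903.12172.

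[LV] E. Lakshtanov, B. Vainberg, *A priori estimates for high frequency scattering by obstacles of arbitrary shape*, arXiv:1011.5261.

[M] L. Michel, *Semi-classical behavior of the scattering amplitude for trapping perturbations at fixed energy*, Canad. J. Math. 56 (2004).

[P] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).

[RT1] D. Robert, H. Tamura, *Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987), 415–442.

[RT2] D. Robert, H. Tamura, *Asymptotic behavior of scattering amplitudes in semi-classical and low energy limits*, Ann. Inst. Fourier 39 (1989), 155–192.

[V] B. R. Vainberg, *Quasiclassical approximation in stationary scattering problems*, Funct. Anal. Appl. 11 (1977).

[Yf] D. R. Yafaev, *Quasiclassical asymptotics of the scattering cross-section for the Schrödinger equation*, Math. USSR-Izv. 32 (1989), 141–165.

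[Yj] K. Yajima, *The quasi-classical limit of scattering amplitude: finite range potentials*, Lecture Notes in Math. 1159 (1985), 242–263.
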